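# A short proof of the Boden–Curtis limit formula for the SL(2,ℂ) Casson invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boden and Curtis proved that the SL(2,ℂ) Casson invariant of $p/q$ surgery on a knot is $\frac q2\deg_m\widehat A+o(q)$, provided the character scheme of the knot exterior is reduced. We give a short proof directly from the definitions. Identities for $2\times2$ matrices turn Dehn filling into a single equation, whose zeros we then count on curves. The proof needs no reducedness hypothesis, and it shows that the limit exists for every knot in an integral homology sphere.

## 1. Introduction

Let $K$ be a knot in an integral homology 3-sphere, with exterior $M$, meridian $a$ and longitude $b$. For coprime $p,q$, let $M_{p/q}$ be the Dehn filling along $\gamma=a^pb^q$. Write $\mathfrak X(M)$ for the $\mathrm{SL}(2,\mathbb C)$ character scheme, $X(M)$ for its underlying variety, and $\lambda$ for Curtis's $\mathrm{SL}(2,\mathbb C)$ Casson invariant [C].

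Let $X_1,\dots,X_k$ be the one-dimensional irreducible components of $X(M)$ that contain an irreducible character. Let $n_j$ be the multiplicity of $X_j$ in $\mathfrak X(M)$, that is, the length of the local ring at its generic point. For $g\in\pi_1\partial M$, the Culler–Shalen seminorm $\|g\|_j$ is the degree of the function $\chi\mapsto\chi(g)$ on $X_j$. Constant functions have degree $0$.

Let $r\colon X(M)\to X(\partial M)$ be restriction. Let $t\colon(\mathbb C^*)^2\to X(\partial M)$ send $(m,\ell)$ to the character of
$$a\mapsto\operatorname{diag}(m,m^{-1}),\qquad b\mapsto\operatorname{diag}(\ell,\ell^{-1}).$$
This map is the quotient by $(m,\ell)\mapsto(m^{-1},\ell^{-1})$. If $r$ is constant on $X_j$, put $\widehat A_j=1$. Otherwise put $\widehat A_j=E_j^{d_j}$, where $d_j$ is the degree of $X_j\to\overline{r(X_j)}$ and $E_j(m,\ell)$ is the squarefree polynomial defining the closure of $t^{-1}(\overline{r(X_j)})$ in $\mathbb C^2$. The $\widehat A$-polynomial [BZ, BC] is $\widehat A_K=\prod_j\widehat A_j$, up to a scalar.

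**Theorem.** *For every knot $K$ in an integral homology 3-sphere and every slope $p/q$,*
$$\lambda(M_{p/q})=\frac12\sum_j n_j\|a^pb^q\|_j+O(1)=\frac{|q|}2\sum_j n_j\deg_m\widehat A_j+O(1+|p|),$$
*with constants depending only on $K$.*

**Corollary.** *Fix $p\neq0$ and let $q\to\infty$ through integers prime to $p$. Then $\lim\frac1q\lambda(M_{p/q})$ exists and is independent of $p$. If $\mathfrak X(M)$ is reduced, the limit equals $\frac12\deg_m\widehat A_K$.*

The corollary is immediate, since every $n_j$ is $1$ when $\mathfrak X(M)$ is reduced.

**Previous results.** Curtis [C, Theorem 4.8] proved an exact surgery formula, in terms of weighted seminorms, for small knots and admissible slopes. The corollary for reduced $\mathfrak X(M)$ is the main theorem of Boden and Curtis [BC, §2.1], and theirs is the only earlier proof I know. They compare $\lambda(M_{p/q})$, up to a bounded error, with half the intersection number of the plane curves $\widehat A_K=0$ and $m^p\ell^q=1$. The comparison rests on [C, Proposition 4.3], extended to non-small knots, which transfers intersection numbers from the character variety of a Heegaard surface to that of $\partial M$. They then treat three types of exceptional points, using the Alexander polynomial and the transversality of the surgery curves.

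**What is new.** The proof below needs neither Curtis's proposition, nor intersections of plane curves, nor the Alexander polynomial. Beyond basic algebraic geometry, its inputs are the two textbook facts stated in §2. Their place is taken by two short matrix computations (Lemmas 2 and 3) and a remark on subgroups of $\mathbb Z^2$ (Lemma 4(i)). The proof also removes the reducedness hypothesis.

The plan of counting up to a bounded error comes from [BC]. The calculus of traceless parts in §3 is classical; see [BH]. The division into parabolic and non-parabolic characters also appears in [C] and [MM]. Parts (ii) and (iii) of Lemma 4 are known [CGLS, BZ], and we include their short proofs.

## 2. Two standard facts

Put $G=\mathrm{SL}(2,\mathbb C)$. For a compact connected manifold $N$, let $R(N)$ be the coordinate ring of the scheme $\operatorname{Hom}(\pi_1N,G)$. Then $\mathfrak X(N)=\operatorname{Spec}R(N)^G$, and $R(N)^G$ is the universal character ring; see [HP].

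Since $G$ is reductive, taking invariants is exact. It therefore commutes with quotients by $G$-stable ideals and with sums of such ideals. It also commutes with setting an invariant function equal to zero, and with inverting one. Throughout, "dim" of a ring or ideal means dimension as a complex vector space.

### The Casson invariant is a sum of lengths

Let $N=W_1\cup_SW_2$ be a Heegaard splitting of genus $g\ge2$ of a closed oriented 3-manifold. The irreducible characters of $W_1$ and $W_2$ form half-dimensional complex submanifolds of the manifold of irreducible characters of $S$. By definition, $\lambda(N)$ is the sum of their local intersection numbers at their isolated intersection points.

The first fact is that the local intersection number of two such submanifolds, with ideals $I_1$ and $I_2$, is $\dim\mathcal O/(I_1+I_2)$, where $\mathcal O$ is the ambient local ring [GH, Chapter 5, §2].

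The schemes $\mathfrak X(W_i)$ are reduced, since $R(W_i)=\mathbb C[G^g]$. Write $R(W_i)=R(S)/J_i$. Van Kampen's theorem gives $R(N)=R(S)/(J_1+J_2)$. Taking invariants shows that $\mathfrak X(N)=\mathfrak X(W_1)\cap\mathfrak X(W_2)$ as schemes. Hence
$$\lambda(N)=\sum_\chi\dim\mathcal O_{\mathfrak X(N),\chi},\tag{1}$$
where $\chi$ runs over the irreducible characters that are isolated in $X(N)$.

### Lengths are orders of vanishing on curves

Let $Z$ be an affine scheme of finite type over $\mathbb C$. For a one-dimensional irreducible component $C$ of $Z$, let $n_C$ be its multiplicity and $\widetilde C$ its smooth projective model. If $f\in\mathcal O_{Z,z}$ has an isolated zero at the closed point $z$, put
$$v_z(f)=\sum_Cn_C\sum_{P\in\widetilde C\text{ over }z}\operatorname{ord}_Pf.$$
The second fact [F, Lemma A.2.7 and Example 1.2.3] is that, if $\mathcal O_{Z,z}$ has Krull dimension one, then
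$$\dim\mathcal O_{Z,z}/(f)=v_z(f)+\dim\operatorname{Ann}(f).\tag{2}$$

**Lemma 1.** *There are constants $c_z$, zero for all but finitely many $z\in Z$, such that every $f$ with an isolated zero at $z$ satisfies*
$$0\le\dim\mathcal O_{Z,z}/(f)-v_z(f)\le c_z.$$

*Proof.* Let $c_z$ be the dimension of the largest finite-dimensional ideal of the Noetherian ring $\mathcal O_{Z,z}$. It vanishes unless $z$ is one of the finitely many associated points of $Z$.

If $f$ has an isolated zero at $z$, then $\mathcal O_{Z,z}$ has Krull dimension at most one, by the principal ideal theorem. In dimension zero, $v_z(f)=0$ and $c_z=\dim\mathcal O_{Z,z}$. In dimension one, apply (2): the ideal $\operatorname{Ann}(f)$ is finite-dimensional, being a finite module over $\mathcal O_{Z,z}/(f)$. ∎

## 3. Dehn filling is one equation

Put $R=R(M)$, and let $\rho\colon\pi_1M\to\mathrm{SL}(2,R)$ be the universal representation. Then $R(M_{p/q})$ is the quotient of $R$ by the entries of $\rho(\gamma)-I$. Write
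$$\rho(g)=x_gI+N_g,\qquad x_g=\tfrac12\operatorname{tr}\rho(g),\qquad\operatorname{tr}N_g=0.$$
The Cayley–Hamilton theorem gives
$$N_g^2=(x_g^2-1)I,\qquad N_gN_h+N_hN_g=\operatorname{tr}(N_gN_h)I.\tag{3}$$
Expanding the powers of $\rho(g)^{\pm1}=x_gI\pm N_g$ then gives, for every $n\in\mathbb Z$,
$$N_{g^n}=S_n(x_g)N_g,\tag{4}$$
where the $S_n$ are polynomials with $S_{-n}=-S_n$ and $S_n(\pm1)=(\pm1)^{n-1}n$.

Call a character *parabolic* if $x_a$ and $x_b$ both take values in $\{1,-1\}$ there. This includes representations that are central on the boundary. Commuting matrices can be triangularized together, so at a parabolic character $x_g=\pm1$ for all $g\in\pi_1\partial M$.

**Lemma 2.** *Let $\chi\in X(M)$ be non-parabolic, with $x_\gamma(\chi)=1$. Then $\chi\in X(M_{p/q})$. Near $\chi$, the subscheme $\mathfrak X(M_{p/q})\subset\mathfrak X(M)$ is defined by one function $f$, and $f^2$ is a unit times $x_\gamma-1$.*

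*Proof.* Choose $g\in\{a,b\}$ such that $w=x_g^2-1$ is nonzero at $\chi$. Invert $w$ and $x_\gamma+1$, and put $f=\frac12\operatorname{tr}(N_\gamma N_g)$. Since $N_\gamma$ and $N_g$ commute, (3) gives $N_\gamma N_g=fI$. Hence
$$wN_\gamma=fN_g,\qquad f^2=w(x_\gamma+1)(x_\gamma-1).$$
Thus $f(\chi)=0$, and $f$ generates the same ideal as the entries of $\rho(\gamma)-I=(x_\gamma-1)I+N_\gamma$. Now take invariants. ∎

At a parabolic character, the trace of $\gamma$ does not tell us whether $\rho(\gamma)=I$. We recover a single equation by adjoining the ratio $s$ of $N_b$ to $N_a$, the analogue of the cusp shape. Put
$$R'=R[s]/(\text{entries of }N_b-sN_a),\qquad Y=\operatorname{Spec}(R')^G\subset\mathfrak X(M)\times\mathbb A^1,$$
where $G$ fixes $s$. The scheme $Y$ does not depend on the slope. On it, consider the function
$$f_\gamma=S_p(x_a)+s\,S_q(x_b).$$

**Lemma 3.** *Let $q\ne0$, and let $\chi\in X(M_{p/q})$ be parabolic. Then, for a suitable sign, $y_\chi=(\chi,\pm p/q)$ lies in $Y$, and*
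$$\mathcal O_{\mathfrak X(M_{p/q}),\chi}\cong\mathcal O_{Y,y_\chi}/(f_\gamma).$$

*Proof.* Put $u=a^p$ and $v=b^{-q}$, so that the filling relation is $\rho(u)=\rho(v)$. At $\chi$ we have $x_u=x_v=\pm1$ and $S_q(x_b)=\pm q$. We may therefore invert $e=(x_u+x_v)S_q(x_b)$.

The equation $f_\gamma=0$ now says that $s=-S_p(x_a)/S_q(x_b)$, which equals $\pm p/q$ at $\chi$. By (4), this substitution turns $N_b=sN_a$ into $N_u=N_v$. Squaring the latter gives $x_u^2=x_v^2$, and hence $x_u=x_v$. So $N_u=N_v$ is equivalent to $\rho(u)=\rho(v)$. We obtain an equivariant isomorphism
$$R'[1/e]/(f_\gamma)\cong R(M_{p/q})[1/e].$$
Take invariants and localize. ∎

## 4. Trace functions on a curve

**Lemma 4.** *For each $j$, the following hold.*

1. *(i) For a fixed point $P\in\widetilde X_j$, the order $\operatorname{ord}_P(x_\gamma-1)$ is bounded above as $\gamma$ ranges over the slopes with $x_\gamma$ nonconstant on $X_j$.*
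2. *(ii) $\bigl|\,\|a^pb^q\|_j-|q|\,\|b\|_j\bigr|\le|p|\,\|a\|_j$.*
3. *(iii) $\|b\|_j=\deg_m\widehat A_j$.*

*Proof.* Pull back the finite map $t$ along $r|_{X_j}$, and take the smooth projective model $D$ of a component dominating $X_j$. This gives a finite map $\pi\colon D\to\widetilde X_j$ and rational functions $m,\ell$ on $D$ such that, for all $(p,q)\in\mathbb Z^2$,
$$x_{a^pb^q}\circ\pi-1=\frac{(h-1)^2}{2h},\qquad h=m^p\ell^q.\tag{5}$$

(i) Choose $Q\in D$ over $P$ and a local parameter $z$ at $Q$. The sets
$$H_n=\{(p,q)\in\mathbb Z^2:\operatorname{ord}_Q(m^p\ell^q-1)\ge n\},\qquad n\ge1,$$
form a descending chain of subgroups. The coefficient of $z^n$ embeds $H_n/H_{n+1}$ in the torsion-free group $(\mathbb C,+)$. So the rank drops whenever $H_n\ne H_{n+1}$, and this can happen at most twice. Thus $\operatorname{ord}_Q(h-1)$ takes at most two finite positive values. If $x_\gamma-1$ vanishes at $P$, then $h(Q)=1$, and (5) gives $\operatorname{ord}_P(x_\gamma-1)\le2\operatorname{ord}_Q(h-1)$.

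(ii) By (5), $(\deg\pi)\|a^pb^q\|_j=2\deg(m^p\ell^q)$. Counting poles shows that $\deg(m^p\ell^q)$ differs from $|q|\deg\ell$ by at most $|p|\deg m$.

(iii) Both sides vanish if $r$ is constant on $X_j$. Otherwise take a generic $\ell_0\in\mathbb C^*$. The polynomial $E_j(m,\ell_0)$ has $\deg_mE_j$ distinct roots, all nonzero. Since $\ell_0\neq\ell_0^{-1}$, these correspond bijectively under $t$ to the points of $\overline{r(X_j)}$ where $2x_b=\ell_0+\ell_0^{-1}$. Each such point has $d_j$ preimages in $X_j$. So $x_b$ has degree $d_j\deg_mE_j$ on $X_j$. ∎

## 5. Proof of the theorem

The second equality follows from Lemma 4(ii) and (iii). To prove the first, we may ignore finitely many slopes, and in particular assume $q\neq0$. Split the sum (1) for $M_{p/q}$ into its parabolic and non-parabolic terms.

**The parabolic terms have bounded sum.** By Lemma 3, each is the length of an isolated zero $y_\chi$ of $f_\gamma$ on $Y$. Distinct characters give distinct points $y_\chi$. By Lemma 1, it suffices to bound, for each one-dimensional component $C$ of $Y$, the total order of $f_\gamma$ at the points of $\widetilde C$ over the $y_\chi$.

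- Suppose that all of $C$ lies over parabolic characters. Then $f_\gamma=\pm p\pm qs$ on $C$. If $C$ contains some $y_\chi$, this function is not identically zero, because $y_\chi$ is an isolated zero. So the total order is at most $\deg(s|_C)$, which does not depend on the slope.
- Otherwise, only finitely many points of $C$ lie over parabolic characters. Since $s(y_\chi)=\pm p/q$, the curve $C$ contains a point $y_\chi$ for only finitely many slopes.

**The non-parabolic terms give the main term.** By Lemma 2, and Lemma 1 applied to $\mathfrak X(M)$, their sum is
$$\frac12\sum_jn_j\,\sigma_j(\gamma)+O(1),\qquad\sigma_j(\gamma)=\sum_P\operatorname{ord}_P(x_\gamma-1).$$
Here $P$ runs over the points of $\widetilde X_j$ that lie over non-parabolic irreducible characters isolated in $X(M_{p/q})$. It remains to show that $\sigma_j(\gamma)=\|\gamma\|_j+O(1)$.

Suppose first that $x_\gamma$ is constant on $X_j$. Then there is no such $P$. Indeed, the constant would be $1$, so the function $f$ of Lemma 2 would vanish along $X_j$, and the character would not be isolated. Hence $\sigma_j(\gamma)=0=\|\gamma\|_j$.

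Suppose now that $x_\gamma$ is nonconstant on $X_j$. Then not all characters on $X_j$ are parabolic. So there is a finite set $B_j\subset\widetilde X_j$, independent of $\gamma$, such that every point outside $B_j$ lies over a character that is irreducible, non-parabolic, and on no other component of $X(M)$.

If $x_\gamma=1$ at such a character, then it belongs to $X(M_{p/q})$ by Lemma 2. It is isolated there, because $x_\gamma-1$ vanishes on $X(M_{p/q})$ and has only finitely many zeros on $X_j$. Thus $\sigma_j(\gamma)$ counts all $\|\gamma\|_j$ zeros of $x_\gamma-1$ on $\widetilde X_j$, with multiplicity, except possibly some in $B_j$. By Lemma 4(i), the omitted zeros have bounded total multiplicity. Hence $\sigma_j(\gamma)=\|\gamma\|_j+O(1)$. ∎
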